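# The second law and the initial singularity in asymptotically safe cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study FLRW cosmology with running Newton and cosmological constants and a modified continuity equation. We use the full flow of the Einstein–Hilbert truncation, with the optimized and the exponential regulator, rather than its infrared expansion. For the cut-off $k=\gamma H$ we prove that the matter entropy never decreases if and only if $\gamma\ge\gamma_c$, where $\gamma_c^2=22$ and $\gamma_c^2\simeq 9.30$ respectively. In this range the universe starts in a de Sitter phase with zero entropy, has bounded curvature, and never reaches the fixed point regime. For radiation and the optimized regulator, every flat solution in this range extends to a geodesically complete bouncing spacetime obeying the null energy condition. We also show that the second law removes the particle horizon of a radiation filled universe for every decreasing cut-off function.

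## I. Introduction

Einstein gravity is not perturbatively renormalizable, but it may be asymptotically safe [1]. In the functional renormalization group (RG) approach [2], the Newton constant and the cosmological constant depend on a momentum scale $k$. The Einstein–Hilbert truncation has a trajectory, the separatrix, which leaves the Gaussian fixed point and is found numerically to reach a non-Gaussian fixed point as $k\to\infty$ [3]. At small $k$ it has the form

$$G(k)=G_0\left[1-\omega G_0k^2+\mathcal O(k^4)\right],\qquad \Lambda(k)=\nu G_0k^4+\mathcal O(k^6). \tag{1.1}$$

An RG improved cosmology is obtained by inserting these couplings in the Einstein equation and relating $k$ to cosmic time. In [4, 5] the matter was required to be separately conserved. Bonanno and Reuter [6] dropped this requirement, so that the running couplings can generate entropy. Taking $k\propto H$ and a sharp regulator, they found numerically cosmologies which begin at a singularity in the fixed point regime. Mandal, Gangopadhyay and Lahiri [7] solved the same modified continuity equation analytically, for several cut-offs, using the leading terms in Eq. (1.1). They obtained the late-time scale factor and entropy, a bound on the cut-off parameter, and a bouncing emergent solution. At that bounce $H$ diverges, and they left open what higher corrections do there. Late-time expansions have since been carried further [8, 9].

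Non-singular solutions are known for other improvement schemes and cut-offs [10, 11]. It is also known that a phenomenological law $\Lambda\propto H^4$ gives an initial de Sitter phase with entropy production [12], and the generalized second law has been used to restrict running couplings [13]. In asymptotically safe gravity, however, $\Lambda\propto k^4$ holds only at small $k$. The ratio $\Lambda/k^2$ stays bounded, so a de Sitter phase predicted by Eq. (1.1) may be absent from the full flow.

In this paper we show that the second law decides this question. By the second law we mean that the matter entropy in a comoving volume does not decrease while the universe expands. Our results are the following.

1. For the flat universe with $k=\gamma H$, the second law holds at late times if and only if it holds at all times, and this happens exactly when $\gamma^2\geq\gamma_c^2=3\omega/2\nu$.
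2. For $\gamma\ge\gamma_c$ the curvature is bounded and the initial entropy is zero. Every solution which runs from the fixed point regime to the classical regime violates the second law.
3. For $\gamma\geq\gamma_c$, closed universes bounce. Flat radiation filled universes have a geodesically complete $C^2$ extension, for all $\gamma\ge\gamma_c$ with the optimized regulator and for $\gamma^2\ge24$ with the exponential one.
4. For any decreasing cut-off function, a flat radiation filled universe obeying the second law has no particle horizon.

The number $\gamma_c$ corresponds to the value at which the leading entropy correction vanishes [4, 7]. What is new is that it controls the entire non-perturbative history.

In Sec. II we derive an exact entropy balance. Sec. III treats the Hubble cut-off, Sec. IV constructs the bouncing universes, and Sec. V deals with other cut-offs. We conclude in Sec. VI. The required properties of the RG flow are proved in an Appendix.

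## II. Improved Einstein equations and the entropy balance

Let $\tilde g=k^2G$ and $\lambda=\Lambda/k^2$. Let $y=-\eta_N$ be minus the anomalous dimension, and let a prime denote $k\partial_k$. The flow equations of [2], which are also those used in [7], can be written as

$$\tilde g'=(2-y)\tilde g,\qquad \lambda'=-(2+y)\lambda+yQ, \tag{2.1}$$

$$\tilde g=\frac{3\pi y}{D},\qquad Q=\frac{3N}{2D},\qquad N=n_1+yn_2,\qquad D=d_1+yd_2 . \tag{2.2}$$

Here $n_i$ and $d_i$ are the functions of $\lambda$ given in Eq. (A.2). We work in the domain $0\le\lambda<1/2$, $0\le y<\infty$. The value of $Q$ at the Gaussian fixed point is

$$\lambda_c\equiv Q\big|_{\lambda=y=0}=\frac{2\nu}{\omega},\qquad\text{and we set}\qquad \gamma_c^2\equiv\frac3{\lambda_c}. \tag{2.3}$$

We use the optimized regulator [14] and the exponential regulator employed in [7]. For these,

$$\gamma_c^2=22\quad\text{(optimized)},\qquad \gamma_c^2=\frac{24-\pi^2/6}{2\zeta(3)}\simeq9.30\quad\text{(exponential)}. \tag{2.4}$$

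The Appendix establishes four properties of the flow.

* **(P1)** In the strip $0\le\lambda\le\lambda_c$ we have $Q>\lambda_c$, except at the Gaussian fixed point. The strip contains no other fixed point.
* **(P2)** The separatrix reaches $\lambda=\lambda_c$ at a finite $k$, and $\lambda'>0$ up to and including that point.
* **(P3)** On the whole separatrix $\lambda>0$, $\tilde g\le g_{\max}$ and $Q\le Q_{\max}$, with finite constants $g_{\max}$ and $Q_{\max}$.
* **(P4)** On the part of the separatrix described in (P2), $\lambda'>\lambda$. For the optimized regulator this holds throughout, and for the exponential regulator it holds for $\lambda\le1/8$.

Except in Sec. III B, the trajectory is the separatrix.

Consider now the improved Einstein equation

$$R_{\mu\nu}-\tfrac12Rg_{\mu\nu}=8\pi G(k)T_{\mu\nu}-\Lambda(k)g_{\mu\nu} \tag{2.5}$$

for an FLRW metric with spatial curvature $K=0$ or $1$. The matter is a perfect fluid with $\rho>0$ and $p=\Omega\rho$, where $\Omega>-1/3$. We write

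$$A=\tfrac32(1+\Omega)>1,\qquad X=H^2+\frac K{a^2},\qquad \mu=\frac{3X}{k^2},\qquad \delta=1-\frac\lambda\mu .$$

The two independent components of Eq. (2.5) are then

$$8\pi G\rho=3X\delta=k^2(\mu-\lambda),\qquad \dot H-\frac K{a^2}=-AX\delta . \tag{2.6}$$

They imply $\dot X=-2AHX\delta$ and the modified continuity equation

$$\dot\rho+3H(\rho+p)=-\frac{8\pi\rho\,\dot G+\dot\Lambda}{8\pi G}. \tag{2.7}$$

The first law $T\,dS=d(\rho V)+p\,dV$, with $V\propto a^3$ and $T\propto\rho^{\Omega/(1+\Omega)}$, gives $S\propto a^3\rho^{1/(1+\Omega)}$. For radiation this is the entropy used in [6, 7], with the additive constant set to zero.

Eq. (2.1) gives $G'=-yG$ and $\Lambda'=k^2y(Q-\lambda)$. Together with Eq. (2.6) this yields $8\pi\rho G'+\Lambda'=k^2y(Q-\mu)$. Substituting in Eq. (2.7), we obtain

$$\frac{\dot S}{S}=-\frac{\dot k}{k}\,\frac{y\,(Q-\mu)}{(1+\Omega)(\mu-\lambda)} . \tag{2.8}$$

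Thus, for any cut-off with $\dot k<0$, positive energy and the second law together are equivalent to

$$\lambda<\mu\le Q . \tag{2.9}$$

The limiting case $\mu=Q$ is the adiabatic identification of [5].

## III. Cosmic history and the second law

We now take $k^2=\gamma^2X$, so that $k$ is proportional to the inverse radius of the apparent horizon. For $K=0$ this is the cut-off $k=\gamma H$ of [6, 7]. Now $\mu=3/\gamma^2$ is constant, and Eqs. (2.6) and (2.8) become

$$\frac{d\ln k}{d\ln a}=-A\delta,\qquad \frac{d\ln S}{d\ln a}=\frac32\,y\left(\frac Q\mu-1\right). \tag{3.1}$$

In this section $K=0$. The solution is given by the quadratures

$$\ln a=-\frac1A\int\frac{dk}{k\,\delta(k)},\qquad t=-\frac\gamma A\int\frac{dk}{k^2\,\delta(k)},\qquad \rho=\frac{3k^2\delta(k)}{8\pi\gamma^2G(k)} . \tag{3.2}$$

### A. Vanishing infrared cosmological constant

We consider the solution with a classical late-time limit, $k\to0$. It is unique up to a shift of $t$ and a rescaling of $a$. At small $k$ we have $y=2\omega G_0k^2+\mathcal O(k^4)$ and $Q=\lambda_c+\mathcal O(k^2)$. With a suitable origin of time, Eqs. (3.1) and (3.2) give

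$$a\propto t^{1/A}\left[1+\frac{\nu\gamma^4G_0}{6A^3t^2}+\cdots\right],\qquad \frac{S}{S_\infty}=1-\frac{3\omega}{2A}\left(\frac{\gamma^2}{\gamma_c^2}-1\right)G_0k^2+\cdots, \tag{3.3}$$

with $S_\infty$ finite. This agrees with the expansions in [7]. If $\gamma<\gamma_c$, then $Q<\mu$ for small $k$, and the entropy decreases at all sufficiently late times.

Suppose instead that $\gamma\ge\gamma_c$, that is, $\mu\le\lambda_c$. By (P2) there is a first scale $k_I$ with $\lambda(k_I)=\mu$, and $\lambda'>0$ on $(0,k_I]$. Hence $\delta$ is positive on $(0,k_I)$ and has a simple zero at $k_I$. The integrals in Eq. (3.2) diverge at both ends of this interval. The whole history, $-\infty<t<\infty$ and $0<a<\infty$, therefore takes place within $0<k<k_I$. There (P1) gives $Q>\lambda_c\ge\mu$, so $S$ is strictly increasing at all times.

Near $k_I$, Eq. (3.1) gives $d\ln\delta/d\ln a=A\lambda'/\mu=\alpha+\mathcal O(\delta)$, where

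$$\alpha=A\,\frac{\lambda'}{\lambda}\bigg|_{k_I}>0 . \tag{3.4}$$

It follows that, as $a\to0$,

$$\delta\propto a^\alpha,\qquad H=H_I\left[1+\mathcal O(a^\alpha)\right],\qquad \rho\propto a^\alpha,\qquad S\propto a^{3+\alpha/(1+\Omega)}, \tag{3.5}$$

with $H_I=k_I/\gamma$. At all times $H<H_I$ and $|\dot H|<AH_I^2$, so every polynomial invariant of the Riemann tensor is bounded. Finally, $\ddot a/a=H^2(1-A\delta)$, and $\delta$ rises monotonically from $0$ to $1$. The initial inflation therefore ends exactly once, at $\delta=1/A$.

We have proved our main result. *The following statements are equivalent: the entropy is non-decreasing at late times; it is strictly increasing at all times; $\gamma\ge\gamma_c$. When they hold, the universe is asymptotically de Sitter in the past, its curvature is bounded, and its entropy rises from zero to a finite value.*

A solution which starts in the fixed point regime, as in the scenario of [6], needs $\lambda(k)<\mu$ for all $k$. By (P2) this forces $\mu>\lambda_c$, and hence $\gamma<\gamma_c$. For our two regulators every such solution loses entropy at late times, although its net entropy production may be positive.

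### B. Positive infrared cosmological constant

The trajectories with a positive infrared cosmological constant that are relevant for our universe have a turning point, $\lambda'=0$, at a very small value $\lambda_T$. The estimate in [6] is $\lambda_T\sim10^{-60}$.

Let $0<\lambda_T<\mu\le\lambda_c$. We show in the Appendix that $\lambda$ increases strictly on either side of the turning point until it reaches $\lambda_c$. So $\delta$ has simple zeros at two scales $k_F<k_I$ and is positive between them. Eq. (3.2) then describes a universe passing from one de Sitter phase to another. By (P1) its entropy is strictly increasing, and Eq. (3.5) holds as before.

Conversely, at the turning point $y=2\lambda_T/(Q-\lambda_T)\le2\lambda_T/(\lambda_c-\lambda_T)$, so that $Q=\lambda_c+\mathcal O(\lambda_T)$. The second law at that instant requires $\gamma^2\ge\gamma_c^2-\mathcal O(\lambda_T)$. The threshold is thus unchanged up to $\mathcal O(\lambda_T)$.

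## IV. Bouncing universes

Bounded curvature does not imply geodesic completeness, and the flat solutions above are past incomplete, in agreement with [15]. We now construct complete spacetimes. Throughout this section $\gamma\ge\gamma_c$ and $k<k_I$.

### A. Closed universe

Eq. (3.1) does not contain $K$. Hence $X(a)$, $\rho(a)$ and $S(a)$ are the functions found in Sec. III A, up to a rescaling of $a$. For $K=1$, Eq. (2.6) gives

$$\dot a^2=f(a)-1,\qquad \ddot a=\frac12\frac{df}{da},\qquad f=a^2X,\qquad \frac{d\ln f}{d\ln a}=2(1-A\delta). \tag{4.1}$$

The function $f$ tends to zero as $a\to0$ and as $a\to\infty$, and its only critical point is a maximum. For a non-static solution this maximum exceeds one, so $f-1$ has two simple zeros $a_-<a_+$. The scale factor oscillates smoothly between them, with $a_->\gamma/k_I$. Since $a$ is bounded above and away from zero for all real $t$, the spacetime is geodesically complete.

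*Every such closed universe undergoes a regular bounce, and its entropy increases throughout each expansion.*

### B. Flat universe

For $K=0$ we have $\dot H<0$, so there is no bounce at positive $a$. The surface $a=0$ can nevertheless be regular. It is known that an asymptotically de Sitter past is extendible if $\dot H/a^2$ converges [16, 17]. By Eq. (3.5), $\dot H/a^2\to0$ when

$$\alpha>2 . \tag{4.2}$$

For $\Omega\ge1/3$ we have $A\ge2$. Eq. (4.2) then follows from (P4), for all $\gamma^2\ge22$ with the optimized regulator and for $\gamma^2\ge24$ with the exponential one. We now build a global extension. The idea of joining two time-reversed copies along a null surface is due to Aguirre and Gratton [18].

Choose units with $H_I=1$, and define conformal time by

$$\tau=-\frac1a+\int_0^a\left(\frac1H-1\right)\frac{d\bar a}{\bar a^2}.$$

For small $a$ set $W=-a\tau$ and $w=-1/\tau=a/W$. Eq. (3.5) and $a\,d(1/H)/da=A\delta/H$ give

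$$W=1+\mathcal O(a^\alpha),\qquad \frac{dW}{da}=\mathcal O(a^{\alpha-1}),\qquad \frac{d^2W}{da^2}=-\frac1a\frac{d}{da}\frac1H=\mathcal O(a^{\alpha-2}). \tag{4.3}$$

Regard $W$ as a function of $w$. Since $\alpha>2$, the even function $W(|w|)$ is of class $C^2$, and its first two derivatives vanish at $w=0$.

De Sitter space is the hyperboloid $-wZ+|\mathbf Z|^2=1$ with the metric $g_{\rm dS}=-dw\,dZ+d\mathbf Z^2$. On $w>0$ we introduce coordinates $\mathbf x$ by

$$\mathbf Z=w\,\mathbf x,\qquad Z=w|\mathbf x|^2-\frac1w . \tag{4.4}$$

Then $g_{\rm dS}=(-d\tau^2+d\mathbf x^2)/\tau^2$, so the early part of our solution $M_+$ has the metric $W^2g_{\rm dS}$.

Now take a slab $|w|<w_0$ of the hyperboloid with the metric $W(|w|)^2g_{\rm dS}$. Identify its half $w>0$ with the early part of $M_+$. Using the antipodal map, identify its half $w<0$ with the corresponding part of a second copy $M_-$. This copy contracts, because the antipodal map reverses time. We obtain a $C^2$ spacetime $M_-\cup\mathcal N\cup M_+$, where $\mathcal N$ is the null surface $w=0$.

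The Einstein tensor is continuous and equals $-3g_{\mu\nu}$ on $\mathcal N$. The scale $k$ extends continuously to $k_I$, where $\Lambda=3$. Hence $T_{\mu\nu}$ extends continuously by zero, and Eq. (2.5) holds everywhere. So does the null energy condition.

It remains to prove completeness. A geodesic in $M_+$ with affine parameter $s$ obeys

$$a^2\frac{d\mathbf x}{ds}=\boldsymbol\Pi,\qquad \left(\frac{dt}{ds}\right)^2=\frac{\Pi^2}{a^2}+\epsilon , \tag{4.5}$$

where $\boldsymbol\Pi$ is constant, $\Pi=|\boldsymbol\Pi|$, and $\epsilon=1,0,-1$ in the timelike, null and spacelike cases. Geodesics with $\Pi=0$ are complete, since $t$ takes all real values. Let $\Pi>0$. In the direction of growing $a$, causal geodesics are complete because $dt/ds$ is bounded, while spacelike ones turn back at $a=\Pi$. Only the ends with $a\to0$ need attention.

At such an end, Eq. (4.5) gives $d\mathbf x/dw=\mathbf n\,w^{-2}[1+\mathcal O(w^2)]$ for a constant unit vector $\mathbf n$. Hence $\mathbf x=-\mathbf n/w+\mathbf b(w)$, with $\mathbf b$ and $d\mathbf b/dw$ bounded. Eq. (4.4) now yields

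$$\mathbf Z=-\mathbf n+w\,\mathbf b,\qquad Z=-2\,\mathbf n\cdot\mathbf b+w|\mathbf b|^2,\qquad \left|\frac{dw}{ds}\right|=\frac{\sqrt{\Pi^2+\epsilon a^2}}{W^2}\to\Pi . \tag{4.6}$$

The geodesic and its tangent thus remain in a compact set. The connection is $C^1$, so the geodesic continues uniquely. It crosses $\mathcal N$ transversally and enters $M_-$ with the same $\Pi$.

A causal geodesic is then complete in $M_-$. A spacelike one oscillates between the two copies, with a fixed affine length between crossings, and is also complete. Finally, a geodesic which meets neither copy lies in $\mathcal N$. There the connection is that of de Sitter space, so this geodesic is complete as well.

*Whenever Eq. (4.2) holds, the flat solution is the expanding half of a geodesically complete $C^2$ solution of the improved Einstein equation.* In particular, with radiation and the optimized regulator, the second law alone guarantees such a completion.

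The argument also applies to the trajectories of Sec. III B for small $\lambda_T$. As $\lambda_T\to0$ their ultraviolet branch converges to the separatrix, which is the unstable manifold of the Gaussian fixed point, so the strict inequality (4.2) persists. There is no conflict with Penrose's theorem, which assumes a non-compact Cauchy surface.

## V. Other choices of cut-off

In this section $K=0$, $H>0$ and $\dot k<0$. By Eq. (2.9) and (P3), the second law implies

$$3H^2\le Q_{\max}\,k^2 . \tag{5.1}$$

### A. Cut-off $k=\zeta H^\beta$

For $0<\beta<1$, Eq. (5.1) gives $H^{2-2\beta}\le\zeta^2Q_{\max}/3$. Then $H$ is bounded, and so is $\dot H=-AH^2\delta$. For $\beta>1$, Eq. (5.1) fails as $H\to0$. The case $\beta=1$ was settled above.

*For every power law cut-off, a solution which obeys the second law and has $H\to0$ at late times has bounded curvature.*

The bound for $\beta<1$ does not use the late-time condition, and it covers the choices $\beta=1/4$ and $3/4$ of [7]. In particular, if the divergence of $H$ at the bounce found there survives in the full flow, the solution violates the second law.

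### B. Cut-off $k=\xi/t$

Here $d(1/H)/dt=A\delta\le A$, so $\Lambda/H^2=\mathcal O(t^{-2})$ and $Ht\to1/A$. Thus $\mu\to3/(A\xi)^2$ and $Q\to\lambda_c$. The second law requires $A\xi\ge\gamma_c$, which for radiation reads

$$\xi^2\ge\frac{3\omega}{8\nu}. \tag{5.2}$$

The opposite inequality was obtained in [7] by asking that the $1/t^2$ correction to $S$ be positive. A positive correction which decays with time describes a decreasing entropy, so the second law selects Eq. (5.2).

### C. Arbitrary cut-off

Let the fluid be radiation, so that $A=2$ and $a^4\rho\propto S^{4/3}$, and assume the second law. At any time when $\ddot a\le0$ we have $\delta\ge1/2$, and Eq. (2.6) gives $H^2\le16\pi G\rho/3$. Also $GH^2=\tilde g\mu/3\le g_{\max}Q_{\max}/3$. At such a time, therefore,

$$\dot a^4\le C\,a^4\rho,\qquad C=\frac{16\pi}9\,g_{\max}Q_{\max}. \tag{5.3}$$

Fix a time $t_0$. For $t\le t_0$ the second law bounds the right hand side by its value at $t_0$. If instead $\ddot a(t)>0$, then $\dot a$ increases until either $\ddot a$ vanishes or $t_0$ is reached. In both cases

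$$\dot a(t)\le\max\left\{\dot a(t_0),\ \left[C\,a^4(t_0)\rho(t_0)\right]^{1/4}\right\}.$$

Hence $\int dt/a=\int da/(a\dot a)$ diverges as $a\to0$.

*A radiation filled universe which expands from $a=0$ and obeys the second law has no particle horizon, whatever the decreasing function $k(t)$.* This extends to all cut-offs a connection seen in [6] for the power law solutions of the fixed point regime.

## VI. Summary and conclusions

We have reduced the second law in RG improved cosmology to the inequality $\mu\le Q$ on the space of couplings. For $k=\gamma H$ it gives a sharp threshold $\gamma_c$. Below the threshold the entropy eventually decreases. At and above it the entropy always increases, and a de Sitter phase replaces the big bang. The mechanism is that the flow carries $\lambda$ beyond $2\nu/\omega$ before any non-Gaussian fixed point is reached.

These are statements about the improved equation (2.5), for exactly isotropic metrics, in the Einstein–Hilbert truncation of pure gravity. The results of Sec. III hold for any regulator satisfying the inequalities (A.3). We have verified these for two regulators and do not claim them for all. For the exponential regulator we have not decided whether the flat radiation solution has a $C^2$ completion in the range $\gamma_c^2\le\gamma^2<24$.

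The equations are invariant under time reversal, so the entropy retraces its values during contraction. It has a minimum at each bounce, as in [18]. The flat completion is not claimed to be unique. It would be interesting to see how matter loops change the function $Q$, and how anisotropy affects the early phase.

## Appendix: Estimates on the flow of $G$ and $\Lambda$

### 1. Flow equations

For a regulator shape function $R(z)$, the threshold functions are [2]

$$\Phi^p_n(-u)=\frac1{\Gamma(n)}\int_0^\infty dz\,\frac{z^{n-1}(R-z\,dR/dz)}{(z+R-u)^p},\qquad \tilde\Phi^p_n(-u)=\frac1{\Gamma(n)}\int_0^\infty dz\,\frac{z^{n-1}R}{(z+R-u)^p}. \tag{A.1}$$

We set $u=2\lambda$ and $u_c=2\lambda_c$, and omit the argument $-u$. Define

$$\begin{aligned}n_1&=10\Phi^1_2-8\Phi^1_2(0), & d_1&=18\Phi^2_2-5\Phi^1_1+4\Phi^1_1(0)+6\Phi^2_2(0),\\ n_2&=5\tilde\Phi^1_2, & d_2&=9\tilde\Phi^2_2-\tfrac52\tilde\Phi^1_1 .\end{aligned} \tag{A.2}$$

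The standard equations are $\tilde g'=(2-y)\tilde g$, $\lambda'=-(2+y)\lambda+\tilde gN/2\pi$ and $y=\tilde gd_1/(3\pi-\tilde gd_2)$. These are equivalent to Eqs. (2.1) and (2.2). Also $\omega=d_1(0)/6\pi$ and $\nu=n_1(0)/8\pi$, so that $u_c=3n_1(0)/d_1(0)$.

We shall verify the following for both regulators.

$$\begin{aligned}
&\text{(a)}\quad n_i,\,d_i>0,\ \ d_i\text{ is non-decreasing and }n_i/d_i\text{ is bounded, for }0\le u<1;\\
&\text{(b)}\quad 3n_1>u_cd_1\ \text{ for }0<u\le u_c;\\
&\text{(c)}\quad 3n_2>2u_cd_2\ \text{ for }0\le u\le u_c;\\
&\text{(d)}\quad 3(n_1+2n_2)>2u(d_1+2d_2)\ \text{ for }0\le u\le u_c;\\
&\text{(e)}\quad 2d_2(u_c)<d_1(0)+2d_2(0).
\end{aligned} \tag{A.3}$$

### 2. Proof of (P1)–(P3)

By (b) and (c), $3N>u_cD$ in the strip away from the origin. This is the inequality $Q>\lambda_c$. By (a), $Q$ is bounded on the whole domain. On $\lambda=0$ we have $\lambda'=yQ>0$, so the separatrix stays in $\lambda>0$.

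The coupling $\tilde g$ grows only when $y<2$. In that case (a) gives

$$\tilde g\le g_{\max}\equiv\frac{6\pi}{d_1(0)+2d_2(0)} .$$

This bound is therefore preserved as $k$ increases, which completes (P3). Together with (e), it shows that $y=\tilde gd_1/(3\pi-\tilde gd_2)$ stays bounded in the strip.

Next, Eq. (2.1) gives

$$2D\lambda'=(3n_2-ud_2)\,y^2+(3n_1-ud_1-2ud_2)\,y-2ud_1 . \tag{A.4}$$

For $0<u\le u_c$ the leading coefficient is positive and the constant term is negative. There is thus a single positive root $y=Y(u)$, and it is simple. By (d) the right hand side is positive at $y=2$, so $Y<2$. A fixed point with $\tilde g>0$ needs $y=Y=2$, so the strip contains none. This completes (P1).

At a zero of $\lambda'$ we have $u'=0$ and $\tilde g'>0$. Hence $y'>0$ and $\lambda''>0$, and $\lambda'$ can cross zero only from below. On the separatrix $\lambda'>0$ at small $k$, so it stays positive in the strip.

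If $\lambda$ never reached $\lambda_c$, the trajectory would stay in a compact set and $\lambda$ would converge to a positive limit. The limit set would be invariant and would lie on a line of constant $\lambda$. It would then consist of the point $y=Y$, which is not a fixed point. This contradiction proves (P2).

The same argument applies on both sides of a turning point, where $y<2$ and so $\tilde g<g_{\max}$. On the infrared side $\lambda'<0$, and $y<Y<2$ supplies the compactness. This proves the statement used in Sec. III B.

### 3. Optimized regulator

For $R=(1-z)\theta(1-z)$, and with $v=1-u$,

$$n_1=\frac{1+4u}v,\qquad n_2=\frac5{6v},\qquad d_1=\frac9{v^2}-\frac5v+7,\qquad d_2=\frac{1+5u}{4v^2},\qquad u_c=\frac3{11}. \tag{A.5}$$

Property (a) is immediate. Property (b) follows from $v^2(3n_1-u_cd_1)=\frac3{11}u(42-51u)$. For (c) and (e), note that $3n_2\ge5/2$, $d_2(u_c)=143/128$ and $d_1(0)=11$. After multiplication by $v^2$, (d) reads

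$$8+4u-12u^2>u\,(23-13u+14u^2).$$

For $u\le3/11$ the left side is at least $8$, and the right side is at most $23u<7$.

### 4. Exponential regulator

For $R=z/(e^z-1)$, put $P=z+R=z/(1-e^{-z})$. Then $R=Pe^{-z}$ and $R-z\,dR/dz=P^2e^{-z}$. Define

$$M_j=\int_0^\infty zP^{-j}e^{-z}dz,\qquad L_j=\int_0^\infty P^{-j}e^{-z}dz .$$

Expanding Eq. (A.1) in $u$, with sums over $j\ge0$, gives

$$\begin{aligned}\Phi^1_2&=\sum M_{j-1}u^j, & \Phi^2_2&=\sum(j+1)M_ju^j, & \Phi^1_1&=\sum L_{j-1}u^j,\\ \tilde\Phi^1_2&=\sum M_ju^j, & \tilde\Phi^2_2&=\sum(j+1)M_{j+1}u^j, & \tilde\Phi^1_1&=\sum L_ju^j .\end{aligned} \tag{A.6}$$

The first moments are

$$M_{-1}=2\zeta(3),\quad M_0=1,\quad M_1=\tfrac12,\quad M_2=\ln\tfrac43,\quad M_3=9\ln3-14\ln2,$$

$$L_{-1}=\zeta(2),\quad L_0=1,\quad L_1=\ln2 .$$

We need three bounds on the higher ones:

$$M_j\le\frac4{j(j+1)}\ \ (j\ge1),\qquad (\ln2)^j\le L_j\le(j+2)M_{j+1}\ \ (j\ge0). \tag{A.7}$$

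For the first, put $\sigma=1-e^{-z}$. Then $P=\sum_m\sigma^m/(m+1)\ge(1-\sigma/2)^{-1}$, and so

$$M_j=\int_0^1\sigma P^{1-j}d\sigma\le\int_0^2\sigma(1-\sigma/2)^{j-1}d\sigma=\frac4{j(j+1)} .$$

The second is Jensen's inequality. For the third, integration by parts and $dP/dz\le1$ give $L_j\le M_j+jM_{j+1}$. Log-convexity of the moments gives $M_{j+1}/M_j\ge M_1/M_0=1/2$, and the bound follows.

By the third bound, $d_1$ and $d_2$ have positive Taylor coefficients, so they are increasing and convex. By the first, $n_1$ and $n_2$ are bounded on $[0,1)$. This proves (a).

We have $d_1(0)=24-\zeta(2)\simeq22.355$, $d_2(0)=2$ and $u_c<0.65$. At $u=0.65$ we use the exact $M_j$ for $j\le3$, and Eq. (A.7) for the other terms. The tails are geometric or logarithmic series, and they give

$$\Phi^2_2<2.61,\qquad \tilde\Phi^2_2<1.61,\qquad \Phi^1_1>2.82,\qquad \tilde\Phi^1_1>1.81 .$$

Hence $d_1(0.65)<45.5$ and $d_2(0.65)<10$. By convexity, for $u\le0.65$,

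$$d_1\le d_1(0)+36u,\qquad d_2\le2+12.4\,u . \tag{A.8}$$

Now $n_1\ge n_1(0)+10u$, so $3n_1-u_cd_1\ge(30-36u_c)u>0$, which is (b). Properties (c) and (e) follow from $n_2\ge5$ and $d_2<10$. For (d), Eq. (A.6) gives

$$\frac{n_1+2n_2}u\ge\frac{14.8}u+15+7.8u+4.7u^2 .$$

The right side decreases on $(0,0.65]$ and exceeds $44.8$ at the end point. Since $3\times44.8>2\times65.5$, property (d) follows.

### 5. Proof of (P4)

Let $r=\lambda'/\lambda$, which tends to $2$ as $k\to0$. It suffices to show that $r'>0$ whenever $r=1$. We have

$$uD\,(r-1)=F(u,y)\equiv3yN-(y+3)uD .$$

As in Eq. (A.4), $F$ has a single positive root in $y$, and is positive only above it.

Differentiate the identities $r+2+y=\tilde gN/\pi u$ and $\tilde g=3\pi y/D$ along the flow, and then set $r=1$. With $N_u=\partial_uN$ and $D_u=\partial_uD$, the result is

$$\frac{r'}y=\frac{3N_u}D-\left(y+2-\frac3y\right)+\frac{y'}y\,\frac{3n_2-n_1}N,\qquad \frac{y'}y=\frac{(2-y)D+uD_u}{d_1}. \tag{A.9}$$

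In the strip $N_u>0$ and $3n_2>n_1$ for both regulators. For the exponential one, the second inequality follows from $n_1=4\zeta(3)+2un_2$ and $n_2\geq5$. So the last term in $r'/y$ is positive for $y<2$, and $r'>0$ whenever $y\le1$.

*Exponential regulator.* For $u\le1/4$, Eqs. (A.6) and (A.8) give

$$\frac{3(n_1+n_2)}{4u}\ge\frac34\left(\frac{9.8}u+12.5\right)>38>d_1+d_2 .$$

Thus $F(u,1)>0$. It follows that $r=1$ forces $y<1$, and hence $r'>0$.

*Optimized regulator.* Eq. (A.5) gives

$$\begin{aligned}v^2F(u,\tfrac32)&=\tfrac9{16}\left(18-77u+25u^2-56u^3\right),\\ v^2F(u,1.7)&=12.325-45.6225\,u+11.9125\,u^2-32.9\,u^3 .\end{aligned}$$

Both polynomials decrease with $u$. The first is positive at $u=0.24$, and the second at $u=3/11$. So $r=1$ implies $y<1.7$, and $y>3/2$ is possible only if $u>0.24$. Furthermore,

$$\frac{3N_u}D=\frac{15+5y/2}{11-9u+7u^2+y(1+5u)/4},\qquad \frac{3n_2-n_1}N=\frac{9-24u}{6+24u+5y}, \tag{A.10}$$

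and the denominator of the first expression decreases with $u$ in this range.

If $1<y\le3/2$, then

$$\frac{3N_u}D\ge\frac{15+5y/2}{11+y/4}>\frac32\ge y+2-\frac3y ,$$

so $r'>0$.

If $3/2<y<1.7$, then $0.24<u\le3/11$. The first two terms of $r'/y$ in Eq. (A.9) are at least

$$\frac{15+5y/2}{9.25+0.55y}-y-2+\frac3y .$$

This decreases with $y$ and exceeds $-0.046$ at $y=1.7$. Since $D_u\ge13$ and $d_1<17.15$, we have $y'/y>0.3+0.24\times13/17.15>0.48$. The second expression in Eq. (A.10) exceeds $0.116$. The last term of $r'/y$ is therefore larger than $0.055$, and again $r'>0$. This completes the proof.
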